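\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Almost minimal networks on spheres]{Almost minimal networks of prescribed type on spheres with arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

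\begin{abstract}
For every Riemannian metric on $\S^d$, $d\geq2$, every bridgeless graph is realised by an immersed stationary geodesic network whose weights are as close to one as we wish. In particular, every Riemannian sphere carries weighted $\theta$-networks with angles arbitrarily close to $2\pi/3$. For cubic graphs, $d\geq3$, and an open dense set of smooth metrics, the networks can be taken embedded and with integer multiplicities. The proof is a min-max argument in which no edge can collapse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A \textit{minimal network} in a Riemannian manifold is a finite union of geodesic arcs which meet in threes, at angles of $2\pi/3$.
More generally, one can give each arc a positive weight and ask that the weighted unit tangents sum to zero at each junction.
When the weights are integers, these objects are the \textit{stationary geodesic nets} of min-max theory.
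We are interested in which graphs occur in this way.

For a circle this is the problem of closed geodesics, which Birkhoff \cite{Bi} solved on every two-sphere.
For other graphs his method meets a basic obstacle: an edge can shrink to a point while the length is being decreased.
General existence theorems, such as those of Nabutovsky--Rotman \cite{NR}, may therefore return a closed geodesic.
On surfaces of positive genus the fundamental group prevents this, and Martelli--Novaga--Pluda--Riolo \cite{MNPR} obtain minimal networks by minimisation.

Much less is known on spheres.
Heppes \cite{He} classified the embedded minimal networks of the round $\S^2$.
The simplest one with junctions is the \textit{$\theta$-network}, made of two points joined by three arcs.
Hass--Morgan \cite{HM} found a minimal $\theta$-network for every metric on $\S^2$ which is $C^2$-close to the round one.
Sciaraffia \cite{Sc} extended this to $\S^d$, where he found at least four.
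Burns--Matveev \cite{BM} record the question of existence for an arbitrary metric on $\S^2$, and Nabutovsky--Parsch \cite[Problem 2.0.3]{NP} raise it in higher dimensions.
The latter also ask which cubic graphs occur in the round $\S^3$ \cite[Problem 2.0.2]{NP}.

Our first theorem makes no assumption on the metric and allows every graph for which such a statement can hold.
The price is an arbitrarily small change in the weights.
Graphs are finite and connected, with edge set $E\neq\emptyset$, and a graph is \textit{bridgeless} if each edge lies on a cycle.
Networks may intersect themselves unless they are called embedded (see Definition \ref{def:net}).

\begin{thm}\label{thm:all}
Let $g$ be any smooth Riemannian metric on $\S^d$, $d\geq2$, and let $G$ be a bridgeless graph.
There is a constant $C=C(g,G)$ with the following property.
For every $\e\in(0,1)$ and every choice of numbers $r_e>C/\e$, $e\in E$, there is a stationary network of type $G$ in $(\S^d,g)$ whose weights $m_e$ and edge lengths $\ell_e$ satisfy
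\[
1\leq m_e\leq1+\e,\qquad |\ell_e-r_e|\leq C/\e\qquad\text{for all }e\in E .
\]
\end{thm}

If $G$ is cubic, the three edges at each junction have coplanar tangents and form angles $2\pi/3+O(\e)$.
On the round sphere, a graph with a bridge is not realised for any positive weights (Proposition \ref{prp:bridge}).
Hence \textit{a graph is the type of a weighted stationary network for every metric on $\S^d$ if and only if it is bridgeless.}

Another line of work concerns generic metrics.
Staffa \cite{St} proved that embedded stationary geodesic nets are generically non-degenerate, and Liokumovich--Staffa \cite{LS} that their union is generically dense.
Talipov \cite{Ta} obtained generic density of nets which are not unions of closed geodesics.
These results hold on general closed manifolds, but they do not let one choose the graph.
On spheres we can choose it, and control the angles as well.

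\begin{thm}\label{thm:generic}
Let $d\geq3$, let $G$ be a bridgeless cubic graph, and let $\e\in(0,1)$ and $\rho>0$.
For every metric in a $C^\infty$-open and dense set of smooth metrics on $\S^d$, there is an embedded stationary network of type $G$ with all edges longer than $\rho$, and with positive integer weights such that
\[
\max_e m_e\leq(1+\e)\min_e m_e .
\]
\end{thm}

By Baire's theorem, a generic metric on $\S^d$, $d\geq3$, therefore carries infinitely many embedded stationary geodesic nets of each bridgeless cubic type, with angles tending to $2\pi/3$.
None of them contains a closed geodesic.

\begin{rem}\label{rem:limits}
We do not reach $\e=0$.
In particular, we do not decide whether every metric on $\S^2$, or every positively curved one, has an embedded $\theta$-network with angles exactly $2\pi/3$.
For a bridgeless cubic graph, Theorem \ref{thm:all} gives an alternative.
Either the metric has an immersed minimal network of that type, or it has stationary networks of that type with infinitely many different images and with angles tending to $2\pi/3$.
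Indeed, finitely many images exhibit only finitely many angles.
\end{rem}

\begin{rem}
The proofs apply to every closed manifold whose universal cover is homeomorphic to $\S^d$, since stationary networks project to stationary networks.
In that class one cannot ask for embeddedness in Theorem \ref{thm:all}.
Two distinct lines of the round $\RP^d$ meet at most once, so this space has no embedded stationary $\theta$-network.
\end{rem}

Let us describe the proofs.
In the loop space of a Riemannian sphere, the length needed to represent a homology class is proportional to its degree, up to a bounded error.
For free loops this is the resonance theorem of Hingston--Rademacher \cite{HR}.
We use a version for based loops, together with a uniform bound on the extra length needed to fill a cycle.
Estimates of both kinds are due to Chen--Deng--Zhang \cite[Theorem 2.1]{CDZ}, in work on closed geodesics.

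We transfer them to the space of all maps $G\to\S^d$.
Placing a loop class on each edge gives a class of this space, which is nonzero because $G$ is bridgeless.
However the degree is shared among the edges, this representative is optimal up to a constant $C_0$.
We then decrease two functions at once: the length, and the length plus a penalty on edges which exceed their share.
Since the length can drop by at most $C_0$, the penalty stays below $C_0$ on the part of the cycle that matters.
There no edge can grow much, and so no edge can shrink much.
The deformation must stop at a critical point of a convex combination of the two functions, and this is the required network.
This use of two functions is close in spirit to Struwe's monotonicity trick \cite{Str}.
Theorem \ref{thm:generic} then follows by perturbation and a dimension count.

Section \ref{sec:defs} contains the definitions and the loop space estimates.
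Theorems \ref{thm:all} and \ref{thm:generic} are proved in Sections \ref{sec:minmax} and \ref{sec:generic}.
To keep the paper self-contained, the appendix proves the loop space estimates in the form we use.

\section{Definitions and setup}\label{sec:defs}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d\geq2$.
Let $G=(V,E)$ be a graph, where loops and multiple edges are allowed, and identify each edge with $[0,1]$.
We write $\cN$ for the Hilbert manifold of continuous maps $\G\colon G\to M$ whose restrictions $\g_e$ to the edges are of class $H^1$.
Its inclusion in $C^0(G,M)$ is a weak homotopy equivalence.
The lengths $\ell_e=\ell(\g_e)$ are continuous on $\cN$, and we set
\[
L:=\sum_{e\in E}\ell_e,\qquad \cN^T:=\{L<T\}.
\]

\begin{defn}\label{def:net}
A \textit{network of type $G$} is a map $\G\in\cN$ such that each $\g_e$ is a nonconstant geodesic.
It is \textit{embedded} if $\G$ is injective.
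It is \textit{stationary with weights} $m\in(0,\infty)^E$ if at each vertex $v$
\begin{equation}\label{eq:balance}
\sum m_e\tau_e=0 ,
\end{equation}
where the sum runs over the ends of edges at $v$, and $\tau_e$ is the unit tangent pointing into the edge.
It is \textit{minimal} if in addition $G$ is cubic and the weights are equal.
\end{defn}

By the first variation formula, stationary networks are critical points of $\sum m_e\ell_e$.
At a triple junction, the angle $\vartheta_{12}$ between the first two edges satisfies
\begin{equation}\label{eq:angle}
\cos\vartheta_{12}=\frac{m_3^2-m_1^2-m_2^2}{2m_1m_2}.
\end{equation}
If the weights lie in $[1,2)$, no two of the three tangents are parallel.

\begin{prp}\label{prp:bridge}
If the round sphere has a stationary network of type $G$, then $G$ is bridgeless.
\end{prp}

\begin{proof}
Along each edge, $m_e\,\g_e\wedge\g_e'/|\g_e'|\in\Lambda^2\R^{d+1}$ is constant and nonzero, and it changes sign with the orientation of the edge.
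By \eqref{eq:balance}, the outgoing values at each vertex sum to zero.
Add these relations over the vertices on one side of a bridge.
All terms cancel except that of the bridge, which is a contradiction.
\end{proof}

From now on $M=\S^d$, $k:=d-1$, and all homology and cohomology groups have coefficients in $\F$.
Fix $p\in M$, let $\Om$ be the space of $H^1$ loops based at $p$, and put $\Om^t:=\{\ell<t\}$.
We say that a subspace \textit{carries} a homology class if the class lies in the image of its homology.
By the Bott--Samelson theorem \cite{BS}, concatenation makes $H_*(\Om)$ a polynomial ring $\F[\alpha]$.
The generator has degree $k$ and is represented by the adjoint $\S^k\to\Om$ of a map $\S^d\to M$ of degree one.

\begin{prp}[cf.\ {\cite[Theorem 2.1]{CDZ}}]\label{prp:loops}
There are constants $\sigma,C_1>0$, depending on $g$, such that the following hold with $\mu:=k/\sigma$.
\begin{enumerate}
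\item[(i)] If $t\geq\sigma n+C_1$, then $\Om^t$ carries $\alpha^n$.
\item[(ii)] If $j>\mu t+C_1$, then $H_j(\Om^t)\to H_j(\Om^{t+C_1})$ is zero.
\end{enumerate}
\end{prp}

\section{A min-max method and proof of Theorem \ref{thm:all}}\label{sec:minmax}

Regard $\Om^E\subset\cN$ as the set of maps which send every vertex to $p$.
Given integers $n_e\geq0$, let $\zeta_n\in H_*(\cN)$ be the image of the cross product of the classes $\alpha^{n_e}$.
Its degree is $k\sum n_e$.

\begin{lem}\label{lem:nonzero}
If $G$ is bridgeless, then $\zeta_n\neq0$ for every $n$.
\end{lem}

\begin{proof}
Call a map $\Om^a\to\Om^b$ a \textit{word map} if each component is a concatenation of the variables and their inverses.
Such a map is built from projections, diagonals, permutations, inversion and multiplication.
Since $H_*(\Om)$ is commutative, each of these induces a ring homomorphism in homology, and hence so does every word map.
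Write $H_*(\Om^b)=\F[y_1,\dots,y_b]$.
The generator belonging to the $i$-th variable is sent to $\sum_j\epsilon_{ij}y_j$, where $\epsilon_{ij}$ is the exponent sum of that variable in the $j$-th word.

Fix a vertex $v_0$, and let $\cN_p$ be the fibre over $p$ of the fibration $\cN\to M$, $\G\mapsto\G(v_0)$.
Choose edge loops forming a basis of $\pi_1(G,v_0)$.
Restriction to them is a weak equivalence $\cN_p\to\Om^b$.
The composition $\Om^E\to\cN_p\to\Om^b$ is a word map, and it sends our cross product to
\[
\prod_{e\in E}\Bigl(\sum_{j=1}^b\epsilon_{ej}y_j\Bigr)^{n_e}.
\]
Each edge lies on a cycle, so some basis loop traverses it an odd number of times.
Thus every linear factor is nonzero, and so is the product.

It remains to see that $H_*(\cN_p)\to H_*(\cN)$ is injective.
By the Wang sequence of a fibration over $\S^d$ \cite[Ch.\ VII]{Wh}, its kernel is the image of the holonomy action of $\alpha$ on $H_*(\cN_p)$.
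The holonomy $\Om\times\Om^b\to\Om^b$ is simultaneous conjugation.
This is a word map in which the first variable has exponent sum zero, so $\alpha$ acts as zero.
\end{proof}

Next we bound from below the length needed to carry any nonzero class of $\cN$.
What matters is that the slope $\mu$ is the same as for a single based loop, although the vertices are now free to move.

\begin{lem}\label{lem:vanishing}
There is $C_2=C_2(g,G)$ such that $H_j(\cN^T)\to H_j(\cN)$ is zero whenever $j>\mu T+C_2$.
\end{lem}

\begin{proof}
We may assume $T>0$.
Set
\[
\Sigma:=\Bigl\{r\in(0,\infty)^E:\sum r_e=T\Bigr\},\qquad B:=M^V\times\Sigma .
\]
The dimension $D$ of the manifold $B$ does not depend on $T$.
Put $a:=\diam M+1$ and $A:=C_1+4a+2$, and define
\[
Y_i:=\{(\G,r)\in\cN\times\Sigma:\ \ell_e<r_e+iA\text{ for all }e\},\qquad i=0,\dots,D+1 .
\]
Let $\pi_i\colon Y_i\to B$ send $(\G,r)$ to $(\G|_V,r)$.
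The choice $r_e=\ell_e+(T-L)/|E|$ lifts $\cN^T$ to $Y_0$, so the inclusion $\cN^T\to\cN$ factors through $Y_0\to Y_{D+1}$.
It suffices to show that this last map is zero in cohomology in the stated degrees.

We first work locally on $B$.
Fix $i\leq D$ and $(x,r^0)\in B$, and choose a shortest path from each $x_v$ to $p$.
Let $U$ be a product of geodesic balls about the $x_v$ and a convex neighbourhood of $r^0$.
We take the radii less than $1$ and less than the injectivity radius, and we require $|r_e-r^0_e|<1$ on $U$.
With $t_e:=r^0_e+1+iA+2a$, consider the maps
\[
\pi_i^{-1}(U)\longrightarrow\prod_e\Om^{t_e}\longrightarrow\prod_e\Om^{t_e+C_1}\longrightarrow\pi_{i+1}^{-1}(U).
\]
The first drags each vertex radially to $x_v$ and then along the chosen path to $p$, extending the adjacent edges by its track.
The second is the inclusion.
The third drags the vertices back from $p$ to $x_v$ and sets $r=r^0$.
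Each dragging adds less than $2a$ to the length of an edge, so these maps are well defined.

Their composition is homotopic to the inclusion.
To see this, cancel the round trips to $p$, withdraw the radial segments, and move $r$ linearly.
By the choice of $A$, the homotopy stays in $\pi_{i+1}^{-1}(U)$.

By Proposition \ref{prp:loops}(ii) and the K\"unneth formula, the middle map is zero in homology in degrees above $\sum_e(\mu t_e+C_1)$.
This number is at most
\[
J:=\mu T+|E|\bigl(\mu(1+DA+2a)+C_1\bigr).
\]
The sets $U$ form a basis of neighbourhoods of $(x,r^0)$.
Therefore the restriction map of sheaves $R^q\pi_{i+1*}\F\to R^q\pi_{i*}\F$ is zero for $q>J$.

Now use the Leray spectral sequences \cite[Ch.\ IV]{Br}
\[
H^s(B;R^q\pi_{i*}\F)\ \Longrightarrow\ H^{s+q}(Y_i).
\]
Sheaf and singular cohomology agree here, because the $Y_i$ are Hilbert manifolds.
The terms with $s>D$ vanish, so each $H^j(Y_i)$ has a filtration with at most $D+1$ nonzero graded pieces.
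If $j>J+D$, all of these pieces have $q>J$.
Thus $H^j(Y_{i+1})\to H^j(Y_i)$ is zero on the graded pieces, that is, it raises the filtration by one.
The composition of $D+1$ such maps is zero, and we can take $C_2:=J+D-\mu T$.
\end{proof}

\begin{prp}\label{prp:class}
Let $G$ be bridgeless.
There is $C_0=C_0(g,G)>0$ with the following property.
If $r_e\geq C_0$ for all $e$, and $R:=\sum r_e$, then some class $\zeta\in H_*(\cN)$ is carried by $\{\ell_e<r_e\text{ for all }e\}$ but not by $\cN^{R-C_0}$.
\end{prp}

\begin{proof}
Choose $C_0\geq C_1$ with $\mu C_0\geq C_2+|E|(\mu C_1+k)$.
Let $n_e:=\lfloor(r_e-C_1)/\sigma\rfloor$ and $\zeta:=\zeta_n$.
By Proposition \ref{prp:loops}(i), $\prod_e\Om^{r_e}$ carries $\zeta$.
Moreover
\[
\deg\zeta>\mu R-|E|(\mu C_1+k)\geq\mu(R-C_0)+C_2 .
\]
Since $\zeta\neq0$ by Lemma \ref{lem:nonzero}, Lemma \ref{lem:vanishing} shows that $\cN^{R-C_0}$ does not carry it.
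\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Set $C:=2|E|C_0$ and $\delta:=2C_0/\e$.
The hypothesis reads $r_e>|E|\delta$, and in particular $r_e\geq C_0$.
Let $R$ and $\zeta$ be as in Proposition \ref{prp:class}.

\medskip
\textit{Step 1: reduction to finite dimensions.}
Divide each edge into $N\geq2$ equal parts.
Let $X$ be the closed manifold of all maps from the vertices of the subdivided graph to $M$.
For $x\in X$, write $x_{e,0},\dots,x_{e,N}$ for the points along the edge $e$, and define the continuous functions
\[
s_e:=\Bigl(N\sum_{i=1}^N\dist(x_{e,i-1},x_{e,i})^2\Bigr)^{1/2},
\]
\[
f:=\sum_e s_e,\qquad h:=f+\frac{C_0}{\delta^2}\sum_e(s_e-r_e)_+^2 .
\]
On $O:=\{f<R+1\}$, consecutive points are at distance less than $(R+1)/\sqrt N$.
Take $N$ so large that this is below the convexity radius.
Joining consecutive points by shortest geodesics then defines a continuous map $O\to\cN$, and $\ell_e\leq s_e$ by the Cauchy--Schwarz inequality.
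The functions $f$ and $h$ are $C^1$ on $O_+:=O\cap\{s_e>0\text{ for all }e\}$.

We claim that $\zeta$ comes from the homology of $Z:=\{s_e\leq r_e\text{ for all }e\}\subset O$.
Represent $\zeta$ by a cycle on which $\ell_e+\eta\leq r_e$ for some $\eta>0$.
On each edge take
\[
t\longmapsto\frac{\ell(\g_e|_{[0,t]})+\eta t}{\ell_e+\eta}
\]
as the new parameter, which makes the edge $r_e$-Lipschitz.
Then replace the edge by the broken geodesic through its values at the points $i/N$.
Both operations are homotopies in $C^0(G,M)$, and the result lies in the image of $Z$.
This proves the claim.

\medskip
\textit{Step 2: edges cannot collapse.}
Consider the compact set
\[
K:=\{f\geq R-C_0\}\cap\{h\leq R\}.
\]
On $K$ we have $h-f\leq C_0$, so $s_e\leq r_e+\delta$ for every $e$.
Subtracting these bounds for the other edges from $f\geq R-C_0$ gives $s_e\geq r_e-C_0-(|E|-1)\delta$.
Hence
\begin{equation}\label{eq:box}
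|s_e-r_e|\leq|E|\delta=C/\e\qquad\text{on }K ,
\end{equation}
and so $K\subset O_+$.

\medskip
\textit{Step 3: a critical point.}
We claim that there are $x\in K$ and $\lambda\in[0,1]$ with
\begin{equation}\label{eq:crit}
(1-\lambda)\,df(x)+\lambda\,dh(x)=0 .
\end{equation}
Suppose not.
At each point of $K$ the segment from $df$ to $dh$ then misses the origin, so both covectors are negative on some tangent vector.
A partition of unity gives a smooth vector field $\xi$ on $X$, compactly supported in $O_+$, with $df(\xi)\leq0$ and $dh(\xi)\leq0$ on $O_+$, and with $df(\xi)\leq-1$ on $K$.

On $Z$ we have $h=f\leq R$.
A flow line of $\xi$ starting in $Z$ therefore stays in $\{h\leq R\}\subset O$, and it lies in $K$ for as long as $f\geq R-C_0$.
At time $C_0+1$ the flow has moved all of $Z$ into $\{f<R-C_0\}$.
Since $L\leq f$, it follows that $\cN^{R-C_0}$ carries $\zeta$.
This contradicts the choice of $\zeta$.

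\medskip
\textit{Step 4: the network.}
Equation \eqref{eq:crit} says that $\sum_e m_e\,ds_e(x)=0$, where
\[
m_e:=1+\frac{2\lambda C_0}{\delta^2}\,(s_e(x)-r_e)_+\ \in\ \Bigl[1,1+\frac{2C_0}{\delta}\Bigr]=[1,1+\e].
\]
Varying a point $x_{e,i}$ with $0<i<N$ gives
\[
\exp_{x_{e,i}}^{-1}(x_{e,i-1})+\exp_{x_{e,i}}^{-1}(x_{e,i+1})=0 .
\]
Thus each edge is an unbroken geodesic of length $\ell_e=s_e>0$.
Its unit tangent at $x_{e,0}$ is $(N/s_e)\exp_{x_{e,0}}^{-1}(x_{e,1})$, and similarly at the other end.
Varying a vertex of $G$ now gives exactly \eqref{eq:balance}.
The bound on the lengths is \eqref{eq:box}.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

In this section $G$ is cubic and all weights lie in $[1,2)$.
We begin by describing the image of a stationary network $\G$.
Two short closed geodesic segments meet in a point, in a segment, or not at all.
Hence $\G(G)$ is a finite graph made of geodesic arcs.

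For $x\in\G(G)$, let $\mathcal{D}(x)$ be the set of directions in which the image leaves $x$.
Each preimage of $x$ contributes to this set.
An interior point of an edge contributes two opposite directions, and a vertex contributes three directions, no two of them parallel.
Call $x$ a \textit{node} if $|\mathcal{D}(x)|\geq3$.
With the nodes as vertices, $\G(G)$ is an embedded network of some type $G'$.

The first lemma lets us vary both the metric and the weights.
It uses a standard conformal perturbation, as in \cite{IMN}.

\begin{lem}\label{lem:persist}
Let $\G$ be stationary for the metric $g$ and the weights $m$.
There are metrics $g'$, arbitrarily $C^\infty$-close to $g$, for which $\G$ is stationary with the same weights and edge lengths, and which have the following property.
Every pair $(g'',m'')$ near $(g',m)$ has a stationary network of type $G$, and this network tends to $\G$ as $(g'',m'')\to(g',m)$.
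\end{lem}

\begin{proof}
The function $F:=\sum_e m_e\bigl(\int_0^1|\g_e'|^2\,dt\bigr)^{1/2}$ is smooth near $\G$ in $\cN$, and its critical points there are the stationary networks.
Its Hessian $Q$ at $\G$ is the sum of a coercive form and a compact one, so it is Fredholm.
Testing against fields supported inside an edge shows that each $\xi\in\ker Q$ is a Jacobi field along every edge.

Each edge passes through a point near which $\G(G)$ is a single arc.
Multiply the squared distance to that arc by a nonnegative cut-off function, and sum over the edges.
This gives a smooth function $u\geq0$ which vanishes on $\G(G)$, and whose Hessian is positive on normal vectors along an open piece of every edge.
For the metric $g':=(1+\lambda u)g$, $\lambda>0$, the network $\G$ is still critical and has the same lengths.
The Hessian of $F$ becomes $Q+\lambda P$, where
\[
P(\xi,\xi)=\frac12\sum_e m_e\ell_e\int_0^1\nabla^2u(\xi,\xi)\,dt\geq0 .
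\]

Suppose that $\xi\in\ker Q$ and $P(\xi,\xi)=0$.
On each edge the normal part of $\xi$ is a Jacobi field which vanishes on an interval, so it is zero.
At a vertex, $\xi$ is then parallel to three different lines, so it vanishes there.
A tangential Jacobi field which vanishes at both ends is zero, and hence $\xi=0$.

Thus $P$ is positive definite on $\ker Q$.
The Schur complement of $Q+\lambda P$ on $\ker Q$ is $\lambda P+O(\lambda^2)$, so $Q+\lambda P$ is invertible for small $\lambda>0$.
The implicit function theorem completes the proof.
\end{proof}

The second lemma excludes crossings, and also edges which run partly along each other.

\begin{lem}\label{lem:embedded}
Let $d\geq3$ and fix the weights $m$.
For a residual set of smooth metrics, every stationary network of type $G$ with weights $m$ and pairwise distinct edge lengths is embedded.
\end{lem}

\begin{proof}
\textit{Step 1: conditions at the nodes.}
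Let $x$ be a node of valence $q$.
After reordering, its directions $(\tau_1,\dots,\tau_q)$ lie in one of the following closed, $O(d)$-invariant submanifolds of $(\S^{d-1})^q$.
\begin{enumerate}
\item[(a)] If $q=3$, then $x$ is the image of a vertex, and the three directions satisfy \eqref{eq:balance}.
Their angles are fixed, so the solutions form a manifold of dimension $2d-3$.
The codimension is $d$.
\item[(b)] If $q\geq4$ and $x$ is the image of a vertex, then $\tau_1,\tau_2,\tau_3$ satisfy \eqref{eq:balance}.
In addition, $\tau_4$ makes with some other $\tau_i$ either the angle $\pi$ or one of the finitely many angles \eqref{eq:angle}.
The codimension is at least $d+1$.
\item[(c)] If $x$ is not the image of a vertex, then $q\geq4$, $\tau_1=-\tau_2$ and $\tau_3=-\tau_4$.
The codimension is $2d-2\geq d+1$.
\end{enumerate}

\textit{Step 2: generically, all nodes have valence three.}
Fix a graph $G'=(V',E')$ with a vertex of valence at least four.
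At each vertex $v$ fix a condition $Z_v$ from the list above.
There are countably many such choices.
It suffices to show, for each of them, that the metrics with an embedded network of type $G'$ satisfying these conditions form a meagre set.

Let $\mathcal{X}$ be the manifold of initial data.
Such data consist of a point $x_v\in M$ for each vertex and a nonzero vector $w_e$ at the initial point of each edge, so $\dim\mathcal{X}=d|V'|+d|E'|$.
For a metric $g$, let $\Phi_g$ be the map on $\mathcal{X}$ which records the points $x_v$, the directions of the $w_e$, and the final point and direction of each geodesic $t\mapsto\exp(tw_e)$, $t\in[0,1]$.
Here directions are understood as rays.
In the target, let $W_g$ be the set where each edge ends at the correct $x_v$ and the conditions $Z_v$ hold.
It is a closed submanifold which depends only on the conformal class of $g$, and
\begin{equation}\label{eq:codim}
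\codim W_g=d|E'|+\sum_{v}\codim Z_v>\dim\mathcal{X}.
\end{equation}

Suppose that $\chi_0\in\mathcal{X}$ describes such an embedded network for a metric $g_0$.
We claim that, for some finite-dimensional space $\mathcal{F}\subset C^\infty(M)$, the map
\[
\mathcal{X}\times\mathcal{F}\ni(\chi,u)\longmapsto\Phi_{e^{2u}g_0}(\chi)
\]
is a submersion at $(\chi_0,0)$.
The points $x_v$ and the initial directions can be varied freely, and scaling $w_e$ moves the final data of the edge $e$ along the geodesic flow.
For the remaining variations, take $u$ vanishing on the network and supported near an interior point of $e$.
As the network is embedded, the other edges are unaffected.
In arclength, the normal variation $J$ of the edge solves
\[
J''+\mathrm{Rm}(J,\g')\g'=(\nabla u)^\perp,\qquad J(0)=J'(0)=0 .
\]
The right-hand side can be any normal field supported in a short interval.
We may therefore take for $J$ any normal Jacobi field multiplied by a function which rises from $0$ to $1$ in that interval.
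So the final values of $J$ and $J'$ are arbitrary, which proves the claim.

With the same $\mathcal{F}$, the submersion property holds for all $g$ in an open neighbourhood $\mathcal{U}$ of $g_0$ and all $\chi$ in a compact neighbourhood $\mathcal{K}$ of $\chi_0$.
The set
\[
\{g\in\mathcal{U}:\ \Phi_g(\mathcal{K})\cap W_g\neq\emptyset\}
\]
is closed in $\mathcal{U}$.
It also has empty interior.
Indeed, for $g\in\mathcal{U}$, consider the pairs $(\chi,u)$ near $\mathcal{K}\times\{0\}$ with $\Phi_{e^{2u}g}(\chi)\in W_g$.
By \eqref{eq:codim} they form a manifold of dimension less than $\dim\mathcal{F}$, so their projection to $\mathcal{F}$ has measure zero.
By second countability, countably many sets $\mathcal{U}\times\mathcal{K}$ cover all the pairs $(g_0,\chi_0)$.
This completes Step 2.

\medskip
\textit{Step 3: conclusion.}
Suppose that all nodes of $\G(G)$ have valence three.
By (a), no node has two opposite directions, so every preimage of a node is a vertex of $G$.
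Hence $\G\colon G\to\G(G)$ is a local homeomorphism of compact connected graphs, and thus a covering.
It maps each edge isometrically onto an edge.
If the edge lengths are pairwise distinct, the covering has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal{U}$ be a nonempty open set of metrics.
We must find a nonempty open subset of $\mathcal{U}$ on which the conclusion holds.

Apply Theorem \ref{thm:all} to some $g\in\mathcal{U}$, with $\e/2$ in place of $\e$, and with the $r_e$ large and far apart from one another.
We obtain a stationary network with weights in $[1,1+\e/2]$ and with pairwise distinct edge lengths, all greater than $\rho$.
By Lemma \ref{lem:persist}, there are rational weights $m\in[1,1+\e]^E$ and a nonempty open set $\mathcal{U}'\subset\mathcal{U}$ such that every metric in $\mathcal{U}'$ has a stationary network of type $G$ with weights $m$.
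We can arrange that its edge lengths are still distinct and greater than $\rho$.

By Lemma \ref{lem:embedded} and Baire's theorem, this network is embedded for some metric in $\mathcal{U}'$.
Networks close to an embedded one are embedded, because the directions at each vertex are distinct.
A second application of Lemma \ref{lem:persist} now gives the required open set.
Finally, multiply the weights by a common denominator.
\end{proof}

\appendix
\section{The loop space estimates}

We prove Proposition \ref{prp:loops}, for which we claim no novelty.
As in \cite{CDZ}, the plan is to cut a cycle of loops and then restore it by concatenation.
The cutting is a form of the Goresky--Hingston coproduct \cite{GH}.
We derive the identity that we need from the reconnection of two loops at a crossing, the operation behind the bracket of Massuyeau--Turaev \cite{MT}.

Let $c_n$ be the infimum of those $t$ for which $\Om^t$ carries $\alpha^n$.
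Concatenation gives $c_{n+m}\leq c_n+c_m$.
Each $\Om^t$ deforms, without increase of length, into a compact finite-dimensional set of broken geodesics (see \cite[\S16]{Mi}).
Hence $c_n\to\infty$.
For the same reason, and since $M$ is simply connected, there is $A\geq c_1+2$ such that every loop in $\Om^{c_1+2}$ can be contracted within $\Om^A$.

We use the following \textit{localised cap product}.
If $Y=Y'\cup Y''$ is an open cover and $\omega\in H^q(Y,Y')$, it is the map
\[
H_j(Y,Y')\cong H_j(Y'',Y'\cap Y'')\xrightarrow{\ \frown\,\omega\ }H_{j-q}(Y'').
\]
It is natural for maps which respect the covers, and it applies in particular to classes of $H_j(Y)$.
We also write
\[
\Pi^T:=\{(\g_1,\g_2)\in\Om\times\Om:\ \ell(\g_1)+\ell(\g_2)<T\}.
\]
Concatenation in either factor multiplies classes of $\Pi^T$ by classes of $\Om^t$, with values in $H_*(\Pi^{T+t})$.

\begin{lem}\label{lem:switch}
There are maps $\Delta,\Delta'\colon H_j(\Om^t)\to H_{j-k}(\Pi^{t+1})$, compatible with inclusions, such that for $z\in H_*(\Om^a)$ and $x\in H_*(\Om^b)$
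\begin{equation}\label{eq:switch}
\Delta z\cdot(x\otimes1)+(1\otimes x)\cdot\Delta z=\Delta'x\cdot(1\otimes z)+(z\otimes1)\cdot\Delta'x
\end{equation}
in $H_*(\Pi^{a+b+1})$.
In $H_*(\Om\times\Om)$ we have $\Delta\alpha^{n+1}=\Delta'\alpha^{n+1}=\sum_{i=0}^n\alpha^i\otimes\alpha^{n-i}$.
\end{lem}

\begin{proof}
Fix $\iota\in(0,1/2)$ below the injectivity radius.
Write $[y,y']$ for the shortest geodesic between points at distance less than $\iota$.
Choose a diffeomorphism of $M$ which moves every point by less than $\iota$ and does not fix $p$.
Its graph $\Lambda$ lies in the open set
\[
W:=\{(y,y'):\dist(y,y')<\iota\}\setminus\{(p,p)\}.
\]
We cover $M\times M$ by the complement of $\Lambda$ and by $W$.
The localised cap products below are taken with pullbacks of this cover and of the Thom class of $\Lambda$, which has degree $d$.

If $\dist(\g(s),p)<\iota$, put $\g^-:=\g|_{[0,s]}\cdot[\g(s),p]$ and $\g^+:=[p,\g(s)]\cdot\g|_{[s,1]}$.
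Let $I=[0,1]$.
To define $\Delta z$, cap $z\times[I,\partial I]$ using the map $(\g,s)\mapsto(\g(s),p)$, and push forward by $(\g^-,\g^+)$.
To define $\Delta'z$, use $(\g,s)\mapsto(p,\g(s))$ instead, and push forward by $(\g^+,\g^-)$.

Now consider $\Om^a\times\Om^b\times I^2$ with the map $(\g,\eta,s,t)\mapsto(\g(s),\eta(t))$.
On the preimage of $W$, reconnect the two loops to form
\[
\bigl(\g|_{[0,s]}\cdot[\g(s),\eta(t)]\cdot\eta|_{[t,1]},\ \ \eta|_{[0,t]}\cdot[\eta(t),\g(s)]\cdot\g|_{[s,1]}\bigr)\in\Pi^{a+b+1}.
\]
Cap the class $z\times x\times[\partial I^2]$ and push it forward by this map.
The result is zero, since $\partial I^2$ bounds.

By naturality, we can also compute it on $\Om^a\times\Om^b\times\partial I^2$.
As $(p,p)\notin W$, the preimage of $W$ there is a disjoint union of four open sets, one over each side of the square.
On the sides $t=0$, $t=1$, $s=0$ and $s=1$, the reconnected pair is, up to reparametrisation,
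\[
(\g^-\eta,\g^+),\qquad(\g^-,\eta\g^+),\qquad(\eta^+,\eta^-\g),\qquad(\g\eta^+,\eta^-).
\]
These give the four terms of \eqref{eq:switch}.

The adjoint of $\alpha$ has degree one, and $\Lambda$ meets each of $M\times\{p\}$ and $\{p\}\times M$ transversally in one point.
Hence $\Delta\alpha=\Delta'\alpha=1\otimes1$.
Taking $(z,x)=(\alpha^{n+1},\alpha)$ in \eqref{eq:switch} gives
\[
(\alpha\otimes1+1\otimes\alpha)\,\Delta\alpha^{n+1}=\alpha^{n+1}\otimes1+1\otimes\alpha^{n+1}
\]
in the polynomial ring $H_*(\Om\times\Om)$.
This determines $\Delta\alpha^{n+1}$.
Exchanging $z$ and $x$ gives the same equation for $\Delta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:loops}]
Fix $n\geq0$.
Cycles have compact support, so $\Om^{c_n}$ does not carry $\alpha^n$.
Hence there is $\omega\in H^{nk}(\Om,\Om^{c_n})$ with $\langle\omega,\alpha^n\rangle=1$.
Cover $\Pi^T$ by $\{\ell(\g_1)<c_n\}$ and $\{\ell(\g_2)<T-c_n\}$.
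Cap with the pullback of $\omega$ from the first factor, and project to the second.
This defines
\[
\kappa\colon H_j(\Pi^T)\longrightarrow H_{j-nk}(\Om^{T-c_n}),
\]
which becomes $\omega\otimes\mathrm{id}$ when lengths are ignored.

Let $w\in H_*(\Pi^T)$ and $y\in H_*(\Om^t)$.
By naturality, in $H_*(\Om^{T+t-c_n})$ we have
\begin{equation}\label{eq:k1}
\kappa(w\cdot(1\otimes y))=\kappa(w)\,y,\qquad\kappa((1\otimes y)\cdot w)=y\,\kappa(w).
\end{equation}
We also have
\begin{equation}\label{eq:k2}
\kappa(w\cdot(y\otimes1))=\kappa((y\otimes1)\cdot w)=0\qquad\text{if }\deg y>nk .
\end{equation}
To see this, represent $w$ by a map from a finite complex $P$ of dimension $\deg w$, and compute the cap product on $P\times\Om^t$.
The second loop depends only on the point of $P$, so the final projection factors through an open subset of $P$.
Such a set has no homology in degree $\deg w+\deg y-nk>\dim P$.

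\textit{Proof of (i).}
Apply $\kappa\Delta$ to a representative of $\alpha^{n+m+1}$ in $\Om^t$.
By Lemma \ref{lem:switch}, the result represents $\alpha^m$ in $\Om^{t+1-c_n}$.
Therefore
\[
c_n+c_m\leq c_{n+m+1}+1\leq c_{n+m}+c_1+1 .
\]
So $c_n$ is subadditive and $c_n-c_1-1$ is superadditive.
By Fekete's lemma, $\sigma:=\lim c_n/n$ exists and
\[
\sigma n\leq c_n\leq\sigma n+c_1+1 .
\]
Since $c_n\to\infty$, we have $\sigma>0$.
Thus (i) holds for any $C_1\geq c_1+2$.

\textit{Proof of (ii).}
Given $t>0$, take $n:=\lceil(t+1)/\sigma\rceil$, so that $c_n\geq t+1$.
Let $z\in H_j(\Om^t)$ with $j>nk$, and let $x\in H_*(\Om^{c_{n+1}+1})$ represent $\alpha^{n+1}$.
Apply $\kappa$ to \eqref{eq:switch}.
By \eqref{eq:k1}, \eqref{eq:k2} and $c_{n+1}-c_n\leq c_1$, we get
\[
x\cdot\kappa(\Delta z)=\kappa(\Delta'x)\cdot z\qquad\text{in }H_j(\Om^{t+c_1+2}).
\]
The left-hand side is zero, because $\kappa(\Delta z)$ is a class of the empty set $\Om^{t+1-c_n}$.
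The class $\kappa(\Delta'x)\in H_0(\Om^{c_1+2})$ maps to $1\in H_0(\Om)$, so in $\Om^A$ it is the class of the constant loop.
Hence $z$ vanishes in $H_j(\Om^{t+A})$.
As $nk<\mu t+\mu+k$, both statements hold with $C_1:=\max\{A,\mu+k\}$.
\end{proof}

\end{document}
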